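\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nott}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Counting conjugacy classes of torsion elements in the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

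\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $k$ be a finite field of characteristic $p$ with $q$ elements and let
$\Nott$ be the Nottingham group over $k$. Lubin showed that the elements of
$\Nott$ of order $p^n$ with given ramification breaks form finitely many
conjugacy classes. The number of classes was known for $n=1$ and for certain
small breaks. In this paper we give a formula for it which is valid for all
$q$, all $n$, and all breaks. More generally, we count the conjugacy classes
of embeddings of any finite abelian $p$-group into $\Nott$ with a given
ramification filtration. The answer is a polynomial in $q$ with integer
coefficients. We also determine the distribution of the ramification numbers
of a random element of $\Nott$.
\end{abstract}

\section{Introduction} \label{intro}

Let $k$ be a field with $q=p^f$ elements and set $K=k((t))$. The Nottingham
group $\Nott$ consists of the continuous $k$-automorphisms $\sigma$ of $K$
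such that $\sigma(t)\equiv t\pmod{t^2}$. For $\sigma\in\Nott$ and $j\ge0$ let
$i_j(\sigma)=v_K(\sigma^{p^j}(t)-t)-1$. As long as these lower ramification
numbers are finite we define upper ramification numbers by
\[u_0(\sigma)=i_0(\sigma),\qquad
u_j(\sigma)=u_{j-1}(\sigma)+p^{-j}(i_j(\sigma)-i_{j-1}(\sigma)).\]
Say that $\sigma$ has type $\langle b_0,\dots,b_{n-1}\rangle$ if $\sigma$ has
order $p^n$ and $u_j(\sigma)=b_j$ for $0\le j<n$. Lubin \cite{tors} used class
field theory to show that the number $c\langle b_0,\dots,b_{n-1}\rangle$ of
conjugacy classes of elements of a given type is finite. The types which occur
are those such that $p\nmid b_0$ and $b_j\ge pb_{j-1}$, with $p\nmid b_j$
whenever $b_j>pb_{j-1}$. In this paper we compute
$c\langle b_0,\dots,b_{n-1}\rangle$ for every type.

Klopsch \cite{klop} proved that $c\langle b\rangle=q-1$ for $p\nmid b$. Lubin
computed $c\langle1,m\rangle$ (see \cite[Th.\,2.2]{hk}), and Kishore
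\cite{kish} gave bounds for $c\langle2,m\rangle$ when $q=p$. Also for $q=p$,
Hui and Kishore \cite[Th.\,1.3]{hk} found an upper bound for
$c\langle l,m\rangle$. They showed that it is attained if $l<p$, but not for
$p=2$ and type $\langle5,15\rangle$. Byszewski, Cornelissen, and Tijsma
\cite{bct} showed that $c\langle1,2,4\rangle=4$ when $q=2$. In
Theorem~\ref{main} we count the conjugacy classes of embeddings of an
arbitrary finite abelian $p$-group into $\Nott$ with prescribed ramification
filtration. The result is a finite sum of explicit products, and it shows that
the count is a polynomial in $q$ (Corollary~\ref{poly}). The formula for
$c\langle b_0,\dots,b_{n-1}\rangle$ is given in Corollary~\ref{cyclic}.

By Lubin's correspondence the conjugacy classes are the orbits of $\Nott$ on a
finite set of characters of $K^{\times}$. We count the orbits by averaging,
over $\sigma\in\Nott$, the number of characters fixed by $\sigma$. To do this
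we lift $\sigma$ to characteristic 0. As in Lubin's proof of Sen's theorem
\cite{sen}, the points of period $p^r$ of the lift are the roots of an
Eisenstein polynomial. By perturbing such a root we find the probability that
it generates a given cyclic extension of a given $p$-adic field. The average
can then be evaluated with the mass formulas of Serre \cite{mass} and Pagano
\cite{pag}.

The same method gives the Haar measure of the set of $\sigma\in\Nott$ with
prescribed $i_0(\sigma),\dots,i_r(\sigma)$ (Theorem~\ref{dist}). The possible
sequences of ramification numbers were studied by Laubie and Sa\"{\i}ne
\cite{ls}. For odd $p$ the generic sequence with given $i_0$ was found by
Nordqvist and Rivera-Letelier \cite{nrl} and Nordqvist \cite{nord}.

In Section~\ref{filt} we count filtered homomorphisms on the principal units
of a random $p$-adic field. In Section~\ref{periodic} we relate Haar measure
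on $\Nott$ to a measure on cyclic extensions of $p$-adic fields. The main
theorems are proved in Section~\ref{count}, and Section~\ref{examples}
contains some computations based on them.

\section{Filtered modules and principal units} \label{filt}

Let $\N=\{1,2,\dots\}$. We write $[P]=1$ if the statement $P$ is true and
$[P]=0$ otherwise. For $d\ge0$ set
\[Q(d,z)=\prod_{i=0}^{d-1}\left(1-\frac{p^i}{z}\right).\]
Then $Q(d,p^g)$ is the probability that $g$ random vectors span $\F_p^d$. In
particular, $Q(d,1)=[d=0]$.

A filtered module is a finitely generated $\Z_p$-module $A$ with a chain
$A=A^1\supset A^2\supset\cdots$ of submodules of finite index whose
intersection is 0. Set $\gr^xA=A^x/A^{x+1}$, and say that $x$ is a jump of $A$
if $\gr^xA\not=0$. Submodules and quotients are given the induced filtrations.
Say that a homomorphism $\theta:A\ra H$ of filtered modules is strict if
$\theta(A^x)=H^x$ for all $x\in\N$. Note that strict maps are onto.

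Fix $e\in\N$ and set
\[\rho(x)=\min\{px,x+e\},\qquad e'=\frac{e}{p-1},\qquad e^*=\frac{pe}{p-1}.\]
The numbers $e'$ and $e^*$ are integers if and only if $p-1$ divides $e$. Let
\begin{align*}
T&=\N\smallsetminus\rho(\N)=\{x\in\N:x<e^*,\;p\nmid x\}, \\
\tau(x)&=|T\cap[1,x]|=\min\{x-\lfloor x/p\rfloor,e\}.
\end{align*}
The dependence of $\rho$, $T$, and $\tau$ on $e$ is left implicit throughout.

Say that $A$ is a $\rho$-module if $pA^x\subset A^{\rho(x)}$ for all $x$. In
this case multiplication by $p$ induces maps $\gr^yA\ra\gr^{\rho(y)}A$ of
$\F_p$-vector spaces. Let $C_A(x)$ be the cokernel of this map if $x=\rho(y)$,
let $C_A(x)=\gr^xA$ if $x\in T$, and set $g_A(x)=\dim C_A(x)$. Say that $A$ is
free if all the maps $\gr^yA\ra\gr^{\rho(y)}A$ are injective.

Suppose $A$ is free. For each $x$ choose elements $\eta\in A^x$ which lift a
basis of $C_A(x)$, and say that they have level $x_{\eta}=x$. The elements
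$p^j\eta$ with $\rho^j(x_{\eta})=x$ give a basis of $\gr^xA$. Hence by
successive approximation the $\eta$ form a $\Z_p$-basis of $A$, and $A^x$ is
spanned by the $p^j\eta$ with $\rho^j(x_{\eta})\ge x$. In particular, $A$ is
determined by $g_A$.

\begin{lemma} \label{strict}
Let $A$ be a free $\rho$-module and let $H$ be a finite $\rho$-module. The
number of strict maps $A\ra H$ is
\[\prod_{x\ge1}|H^x|^{g_A(x)}\,Q(g_H(x),p^{g_A(x)}).\]
\end{lemma}

\begin{proof}
A homomorphism carries each $A^x$ into $H^x$ if and only if it carries the
basis elements of each level $x$ into $H^x$. Such a map is strict if and only
if it induces surjections $\gr^xA\ra\gr^xH$. By induction on $x$ this holds if
and only if, for every $x$, the images of the basis elements of level $x$ span
$C_H(x)$.
\end{proof}

Let $W$ be the ring of Witt vectors of $k$ and let $F$ be its field of
fractions. Let $\E_e$ be the set of isomorphism classes of totally ramified
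extensions $E/F$ of degree $e$. Let $d(E)$ be the $E$-valuation of the
different of $E/F$, and set
\[\mu(E)=\frac{q^{e-1-d(E)}}{|\Aut(E/F)|}.\]
Serre \cite{mass} showed that $\mu$ is a probability measure on $\E_e$. For
any local field $E$ let $U_E=U_E^1\supset U_E^2\supset\cdots$ be the group of
principal units with its usual filtration. If $E\in\E_e$ then $U_E$ is a
$\rho$-module.

Let $M$ be the free $\rho$-module with $g_M(x)=f\cdot[x\in T]$. If $p-1$
divides $e$ let $M_*$ be the free $\rho$-module which has one additional basis
element, of level $e^*$. In this case set $P=pM_*^{e'}$ and
$P'=pM_*^{e'+1}=M_*^{e^*+1}$, so that $|P:P'|=q$. Let $\zeta$ be a primitive
$p$th root of unity. If $p-1$ does not divide $e$ then no $E\in\E_e$ contains
$\zeta$.

\begin{prop}[Pagano] \label{pagano}
(a) If $E\in\E_e$ and $\zeta\not\in E$ then $U_E\cong M$ as filtered modules.
\\[.1cm]
(b) Suppose $p-1$ divides $e$. The fields $E\in\E_e$ which contain $\zeta$
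have total mass $1/(p-1)$. Conditional on $\zeta\in E$, the isomorphism class
of the filtered module $U_E$ has the same distribution as that of
$M_*/\Z_p\xi$, where $\xi$ is chosen from $P\smallsetminus P'$ according to
Haar measure.
\end{prop}

\begin{proof}
Statement (a) is contained in Theorem~1.2 of \cite{pag}. A field $E\in\E_e$
which contains $\zeta$ admits $p-1$ embeddings of $F(\zeta)$ over $F$. The
valuation $d'$ of the different of $E/F(\zeta)$ satisfies $d(E)=d'+(p-2)e'$,
so $e-1-d(E)=e'-1-d'$. Hence Serre's probability measure on the totally
ramified extensions of $F(\zeta)$ of degree $e'$ pushes forward to $p-1$ times
the restriction of $\mu$. This gives the first part of (b). The second part is
then Theorem~1.7 of \cite{pag}, combined with Theorems~1.4 and 1.5 there. The
vectors called admissible in \cite{pag} are the elements of $pM_*$ which lie
in $M_*^{e^*}\smallsetminus M_*^{e^*+1}$, and these make up
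$P\smallsetminus P'$.
\end{proof}

We now define the weights which appear in our formulas. Let
$u=\{u_0<\dots<u_{r-1}\}$ be a finite subset of $\N$. Let $\ub$ be its largest
element, with $\ub=0$ if $u$ is empty. Let $H$ be a finite filtered module.
Say that $u$ is $e$-admissible if
\begin{equation} \label{adm}
\rho(u_j)\le u_{j+1}\text{ for }0\le j\le r-2,\qquad
u\subset T\cup\rho(u)\cup\{e^*\}.
\end{equation}
(Compare the extended jump sets of \cite{pag}.) Suppose $u$ is $e$-admissible
and $H$ is a $\rho$-module. For $x\in\N$ set
\[\delta(x)=[x\in u\smallsetminus\rho(u)]+g_H(x).\]
For $x\not=e^*$ define
\begin{equation} \label{lam}
\lambda(x)=\begin{cases}
Q(\delta(x),q)&\text{if }x\in T, \\
Q(\delta(x),p)&\text{if }x\in\rho(u)\smallsetminus u, \\
Q(\delta(x),1)&\text{otherwise.}
\end{cases}
\end{equation}
If $e^*\in\N$ set $a=p^{[e^*\in u]-\delta(e^*)}\,|\gr^{e^*}H|$ and define
\begin{equation} \label{lamstar}
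\lambda(e^*)=\begin{cases}
1-\dfrac{a-1}{(p-1)(q-1)}&\text{if }\delta(e^*)=0, \\[.35cm]
\dfrac{q-a}{q-1}&\text{if }\delta(e^*)=1, \\[.25cm]
0&\text{if }\delta(e^*)\ge2.
\end{cases}
\end{equation}
Then $\lambda(x)=1$ unless $x\in u$ or $x$ is a jump of $H$. Finally, set
\begin{equation} \label{weight}
w_e(u,H)=\prod_{x\in u}\frac{q^{\tau(x)}}{|H^x:H^{\rho(x)}|}
\cdot\prod_{x\in T}|H^x|^f\cdot\prod_{x\ge1}\lambda(x).
\end{equation}
If $u$ is not $e$-admissible, or $H$ is not a $\rho$-module, set $w_e(u,H)=0$.

Let $\Gamma_u$ be the group $\Z/p^r\Z$ with the filtration whose set of jumps
is $u$. Then $\Gamma_u$ is a $\rho$-module if and only if the first condition
in (\ref{adm}) holds, and in that case
$g_{\Gamma_u}(x)=[x\in u\smallsetminus\rho(u)]$.

\begin{prop} \label{average}
Suppose $u$ is nonempty and $H^{\ub}=0$. For a filtered module $A$ let $n(A)$
be the number of pairs of strict maps $\theta:A\ra\Gamma_u$ and
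$\chi:\ker\theta\ra H$. Then
\[\sum_{E\in\E_e}\mu(E)\,n(U_E)=w_e(u,H).\]
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_u$. Submodules and strict images of $\rho$-modules are
$\rho$-modules, so both sides vanish unless $\Gamma$ and $H$ are
$\rho$-modules. If the second condition in (\ref{adm}) fails then by
Lemma~\ref{strict} there is no strict map from $M$ or $M_*$ to $\Gamma$, and
again both sides vanish. Hence we may assume that $u$ is $e$-admissible and
$H$ is a $\rho$-module.

Let $A$ be $M$ or $M_*$, let $\theta:A\ra\Gamma$ be strict, and set
$V=\ker\theta$. Then $\gr^xV$ is a subspace of $\gr^xA$ of codimension
$[x\in u]$. Therefore $V$ is free, and
\[g_V(x)=g_A(x)-[x\in u]+[x\in\rho(u)].\]
We compute $n(A)$ by applying Lemma~\ref{strict} to $A\ra\Gamma$ and to
$V\ra H$. We have $\prod_{x\in T}|\Gamma^x|^f=\prod_{x\in u}q^{\tau(x)}$, and
for $x\not=e^*$ we have
\[Q(g_{\Gamma}(x),p^{g_A(x)})\,Q(g_H(x),p^{g_V(x)})=\lambda(x).\]
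If $e^*\not\in\N$ this gives $n(M)=w_e(u,H)$, and the result follows from
Proposition~\ref{pagano}(a).

Suppose $e^*\in\N$. The pairs counted by $n(M_*/\Z_p\xi)$ correspond to the
pairs $(\theta,\chi)$ for $M_*$ such that $\xi\in\ker\chi$. If $e^*>\ub$ then
$\Gamma^{e^*}$ and $H^{e^*}$ are trivial. In this case $\lambda(e^*)=1$, we
have $n(M_*)=n(M)=w_e(u,H)$, and $\ker\chi$ always contains $P$. So the result
holds here as well.

Now suppose $e^*\le\ub$. If $e'\in u$ then by (\ref{adm}) the next element of
$u$ is $e^*$. Hence $e^*\not\in\rho(u)\smallsetminus u$. Set
$\delta=\delta(e^*)$ and $m=|\Gamma^{e^*+1}|\cdot|H^{e^*+1}|$, so that
$|\Gamma^{e^*}|\cdot|H^{e^*}|=p^{\delta}am$. Let $w'$ be the product
(\ref{weight}) with the factor $\lambda(e^*)$ omitted. Then
\begin{equation} \label{nM}
n(M)=w'\,Q(\delta,1),\qquad n(M_*)=w'\,p^{\delta}am\,Q(\delta,p).
\end{equation}

Fix a pair $(\theta,\chi)$ for $M_*$ and set $Z=\ker\chi$. Since $\theta$ and
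$\chi$ are strict we have $|P':P'\cap Z|=m$. We claim that
$P\cap V=pV^{e'}+V^{e^*+1}$. Indeed, suppose $\eta\in M_*^{e'}$ and
$\theta(p\eta)=0$. Then $\theta(\eta)\in\Gamma^{\ub}\subset\Gamma^{e'+1}$, so
$\eta\in V^{e'}+M_*^{e'+1}$. This gives one inclusion, and the other is clear.
It follows that
\[\theta(P)=p\Gamma^{e'}+\Gamma^{e^*+1},\qquad
\chi(P\cap V)=pH^{e'}+H^{e^*+1},\]
and hence that
$|P:P\cap Z|=p^{-\delta}|\Gamma^{e^*}|\cdot|H^{e^*}|=am$. Thus the probability
that $\xi\in P\smallsetminus P'$ lies in $Z$ is
\[\frac{1}{q-1}\left(\frac{q}{am}-\frac1m\right)=\frac{q-a}{(q-1)am}.\]
By (\ref{nM}) and Proposition~\ref{pagano} the average of $n(U_E)$ is
\[w'\left(\frac{p-2}{p-1}\,Q(\delta,1)
+\frac{p^{\delta}Q(\delta,p)}{p-1}\cdot\frac{q-a}{q-1}\right)
=w'\lambda(e^*).\qedhere\]
\end{proof}

\section{Periodic points and Eisenstein polynomials} \label{periodic}

Give $\Nott$ its Haar measure of total mass 1. With respect to this measure
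the coefficients of $t^2,t^3,\dots$ in $\sigma(t)$ are independent and
uniformly distributed. For $\sigma\in\Nott$ the operator $\sigma-1$ raises
valuations by at least $i_0(\sigma)$. Since $\sigma^p-1=(\sigma-1)^p$ we get
the standard inequality
\begin{equation} \label{growth}
i_{j+1}(\sigma)\ge p\,i_j(\sigma).
\end{equation}

Let $G\not=0$ be a finite filtered module. Let $c(G)$ be the number of
$\Nott$-conjugacy classes of embeddings $G\ra\Nott$ such that, for all
$x\in\N$, the $x$th upper ramification group of $K/K^G$ is $G^x$. If
$b=\{b_0<\dots<b_{n-1}\}$ then
$c(\Gamma_b)=c\langle b_0,\dots,b_{n-1}\rangle$. Let $\X(G)$ be the finite set
of homomorphisms $\chi:K^{\times}\ra G$ whose restriction to $U_K$ is strict.
For cyclic $G$ the following is a form of \cite[Th.\,2.2]{tors}.

\begin{prop} \label{lubin}
(a) The number of orbits of $\Nott$ on $\X(G)$ is $c(G)$. \\[.1cm]
(b) The torsion elements of $\Nott$ form a set of measure 0.
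\end{prop}

\begin{proof}
(a) Define a marking of a local field of characteristic $p$ with residue field
$k$ to be a class of uniformizers modulo principal units. Every marked field
is isomorphic to $K$, marked by $t$, and the automorphism group of the latter
is $\Nott$. The norm map of a totally ramified extension of $p$-power degree
is bijective on $k^{\times}$, and hence on markings. So by passing to the
fixed field we identify the isomorphism classes of marked fields with a
faithful $G$-action and the isomorphism classes of marked fields $K_0$ with a
totally ramified $G$-extension. By local class field theory such an extension
is given by a continuous map $\chi:K_0^{\times}\ra G$ with
$\chi(U_{K_0})=G$, and its upper ramification groups are the groups
$\chi(U_{K_0}^x)$ \cite[XV\,\S2]{cl}.

(b) By (a) there are only countably many conjugacy classes of torsion
elements. An automorphism of the marked field $K_0$ which fixes $\chi$ extends
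to an automorphism of the marked $G$-extension which commutes with $G$. Since
$\X(G)$ is finite, it follows that every torsion element has infinite
centralizer. Hence the centralizers of its images in the finite quotients of
$\Nott$ have unbounded order, so its conjugacy class has measure 0.
\end{proof}

Let $\Ser=X+X^2W[[X]]$, with the product of the Haar measures on the
coefficients. For $S\in\Ser$ let $\sigma_S\in\Nott$ send $t$ to the reduction
of $S(t)$ modulo $p$. The map $S\mapsto\sigma_S$ carries the measure on $\Ser$
to the measure on $\Nott$. Write $S^{\circ j}$ for the $j$th iterate of $S$.

Fix $r\ge1$ and set $D=S^{\circ p^{r-1}}-X$. For $R\in\Ser$ the series
$R(X+D)-R(X)$ is the product of $D$ and a series with constant term 1. By
summing over $R=(X+D)^{\circ j}$ for $0\le j<p$ we get $\Phi\in W[[X]]$ such
that
\begin{equation} \label{Phi}
S^{\circ p^r}-X=D\Phi,\qquad\Phi(0)=p.
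\end{equation}
The use of this quotient comes from \cite{sen}.

By an $r$-pair we mean a pair $(L,\gamma)$, where $L/F$ is a finite totally
ramified extension and $\gamma\in\Aut(L/F)$ has order $p^r$. Let
$\Aut(L,\gamma)$ be the centralizer of $\gamma$ in $\Aut(L/F)$. For
$0\le j<r$ define $i_j(\gamma)$ and $u_j(\gamma)$ as in Section~\ref{intro},
using a uniformizer for $L$. Then the $u_j(\gamma)$ are the upper ramification
breaks of $L/L^{\gamma}$, which are integers by the Hasse-Arf theorem. Let
$Z_S(L,\gamma)$ be the set of uniformizers $\pi$ for $L$ such that
$S(\pi)=\gamma(\pi)$.

\begin{lemma} \label{roots}
(a) Suppose $\pi\in Z_S(L,\gamma)$. Then $\Phi$ is the product of a unit and
the minimum polynomial of $\pi$ over $F$. Furthermore,
$u_j(\sigma_S)=u_j(\gamma)$ for $0\le j<r$, and
$u_r(\sigma_S)=u_{r-1}(\gamma)+[L^{\gamma}:F]$. \\[.1cm]
(b) Suppose $\sigma_S^{p^r}\not=1$. Then up to isomorphism there is a unique
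$r$-pair such that $Z_S(L,\gamma)$ is nonempty, and for this pair
$|Z_S(L,\gamma)|=|\Aut(L,\gamma)|$.
\end{lemma}

\begin{proof}
(a) We have $S^{\circ j}(\pi)=\gamma^j(\pi)$ for all $j$, so $D(\pi)\not=0$
and $\Phi(\pi)=0$. Hence the minimum polynomial $h$ of $\pi$ divides $\Phi$.
Since $h$ is Eisenstein and $\Phi(0)=p$, the quotient is a unit. For
$0\le j<r$ write $S^{\circ p^j}-X=X^2D_j$. By \cite[IV\,\S2, Ex.\,3]{cl} we
have $i_j(\gamma)\le v_L(p)/(p-1)$, so
\[v_L(D_j(\pi))=i_j(\gamma)-1<v_L(p).\]
Therefore the reduction of $D_j$ has order $i_j(\gamma)-1$, which means that
$i_j(\sigma_S)=i_j(\gamma)$. By reducing (\ref{Phi}) we get
$i_r(\sigma_S)=i_{r-1}(\sigma_S)+[L:F]$.

(b) Write $i_j=i_j(\sigma_S)$. By (\ref{Phi}) and the Weierstrass preparation
theorem, $\Phi$ is the product of a unit and an Eisenstein polynomial $h$ of
degree $i_r-i_{r-1}$. By (\ref{growth}) this degree is at least $i_{r-1}$.
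Since the reduction of $D/X^2$ has order $i_{r-1}-1$, it follows that $h$ does
not divide $D/X^2$. Let $\pi$ be a root of $h$ and set $L=F(\pi)$. Then
$D(\pi)\not=0$, so $\pi$ has exact period $p^r$ under $S$. The same holds for
$S(\pi)$, which is therefore a root of $\Phi$, and hence of $h$. Thus there is
$\gamma\in\Aut(L/F)$ with $\gamma(\pi)=S(\pi)$, and $\gamma$ has order $p^r$.
By (a), every triple $(L',\gamma',\pi')$ with $\pi'\in Z_S(L',\gamma')$ is
isomorphic to $(L,\gamma,\pi)$ by a unique isomorphism. This gives the
remaining statements.
\end{proof}

Next we find how often a given $r$-pair occurs. The proof is a $p$-adic
Kac-Rice argument of the kind used in \cite{car}; Serre's change of variables
in \cite{mass} is similar.

\begin{prop} \label{prob}
Let $(L,\gamma)$ be an $r$-pair, let $E=L^{\gamma}$, and set
$n=d(E)+u_{r-1}(\gamma)+1$. Then the set of $S\in\Ser$ such that
$Z_S(L,\gamma)$ is nonempty has measure $(q-1)q^{-n}/|\Aut(L,\gamma)|$.
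\end{prop}

\begin{proof}
Let $\Pi$ be the set of uniformizers for $L$. For $(S,\pi)\in\Ser\times\Pi$
set $\Theta_S(\pi)=S(\pi)-\gamma(\pi)$. Define an $E$-linear map
$\Lambda:L\ra L$ by $\Lambda(y)=S'(\pi)y-\gamma(y)$. There is
$R\in\OO_L[[X]]$ such that for $y\in p\OO_L$ we have
\begin{equation} \label{taylor}
\Theta_S(\pi+y)=\Theta_S(\pi)+\Lambda(y)+y^2R(y).
\end{equation}

Suppose $\Theta_S(\pi)=0$. After extending scalars from $E$ to $L$, the map
$\Lambda$ becomes the difference of the diagonal matrix with entries
$S'(\gamma^j(\pi))$ and a cyclic permutation matrix. Using the chain rule and
(\ref{Phi}) we get
\[\det\Lambda=\prod_{j=0}^{p^r-1}S'(\gamma^j(\pi))-1
=(S^{\circ p^r})'(\pi)-1=D(\pi)\Phi'(\pi).\]
We have $v_L(D(\pi))=i_{r-1}(\gamma)+1$. By Lemma~\ref{roots}(a),
$\Phi'(\pi)$ generates the different of $L/F$. So
$v_L(\Phi'(\pi))=p^rd(E)+d_{L/E}$, where $d_{L/E}$ is the $L$-valuation of the
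different of $L/E$. By \cite[IV, Prop.\,4 and Lemma~3]{cl} we have
\[d_{L/E}+i_{r-1}(\gamma)+1=p^r(u_{r-1}(\gamma)+1).\]
Hence $v_E(\det\Lambda)=n$, so
\begin{equation} \label{index}
|\OO_L:\Lambda(\OO_L)|=q^n.
\end{equation}

Give $\OO_L$ volume 1, and let $\epsilon_m$ be the volume of $p^m\OO_L$. We
compute the measure of
\[\Omega_m=\{(S,\pi)\in\Ser\times\Pi:\Theta_S(\pi)\in p^m\OO_L\}\]
in two ways. First fix $\pi$. Since $\OO_L=W[\pi]$ and
$\gamma(\pi)\in\pi+\pi^2\OO_L$, the value $\Theta_S(\pi)$ is uniformly
distributed in $\pi^2\OO_L$. It therefore lies in $p^m\OO_L$ with probability
$q^2\epsilon_m$. Since $\Pi$ has volume $(q-1)q^{-2}$, the measure of
$\Omega_m$ is $(q-1)\epsilon_m$.

The points where (\ref{index}) holds form an open subset of the compact space
$\Ser\times\Pi$ which contains $\bigcap_m\Omega_m$. Hence we may choose $m>2n$
such that (\ref{index}) holds throughout $\Omega_m$. Let
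$(S,\pi)\in\Omega_m$. Then $p^n\OO_L\subset\Lambda(\OO_L)$, so
$y\mapsto\Lambda^{-1}(y^2R(y))$ is a contraction of $p^{n+1}\OO_L$ for the
metric defined by the lattices $p^j\OO_L$. Its sum with the identity is an
isometry of $p^{n+1}\OO_L$ onto itself. It follows from (\ref{taylor}) that
$\Theta_S$ maps $\pi+p^{n+1}\OO_L$ bijectively onto
$p^{n+1}\Lambda(\OO_L)\supset p^m\OO_L$, and multiplies volumes by $q^{-n}$.
So this coset contains exactly one element of $Z_S(L,\gamma)$, and it meets
the fiber of $\Omega_m$ over $S$ in a set of volume $q^n\epsilon_m$. Therefore
the whole fiber has volume $|Z_S(L,\gamma)|q^n\epsilon_m$. By comparing the
two computations we get
\[\int_{\Ser}|Z_S(L,\gamma)|\,dS=(q-1)q^{-n}.\]
The proposition now follows from Lemma~\ref{roots}.
\end{proof}

By Proposition~\ref{lubin}(b) and Lemma~\ref{roots}(b), almost every
$S\in\Ser$ determines an $r$-pair $(L,\gamma)$. Set $E_S=L^{\gamma}$. Let
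$\theta_S:U_{E_S}\ra\Z/p^r\Z$ be the surjection induced by the reciprocity map
of $L/E_S$, where $\gamma$ is identified with 1. Then $\theta_S$ is a strict
map onto $\Gamma_u$ for $u=\{u_0(\sigma_S),\dots,u_{r-1}(\sigma_S)\}$, and
$[E_S:F]=u_r(\sigma_S)-u_{r-1}(\sigma_S)$.

\begin{prop} \label{massform}
Let $\alpha(E,\theta)\ge0$ depend only on the isomorphism class of
$(E,\theta)$. Then
\[\int_{\Ser}\alpha(E_S,\theta_S)\,dS
=(q-1)\sum_{|u|=r}\;\sum_{e\ge1}q^{-e-\ub}
\sum_{E\in\E_e}\mu(E)\sum_{\theta}\alpha(E,\theta),\]
where $\theta$ ranges over the strict maps $U_E\ra\Gamma_u$.
\end{prop}

\begin{proof}
Let $E\in\E_e$. By class field theory the isomorphism classes of $r$-pairs
with $L^{\gamma}\cong E$ and set of upper breaks $u$ correspond to the orbits
of $\Aut(E/F)$ on the maps $E^{\times}\ra\Gamma_u$ whose restriction to $U_E$
is strict. The group $\Aut(L,\gamma)$ is an extension of the stabilizer of the
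corresponding map by $\langle\gamma\rangle$. Hence by Proposition~\ref{prob}
each such map accounts for a mass of
\[\frac{(q-1)q^{-d(E)-\ub-1}}{p^r\,|\Aut(E/F)|}
=p^{-r}(q-1)q^{-e-\ub}\mu(E).\]
Each strict map $U_E\ra\Gamma_u$ has $p^r$ extensions to $E^{\times}$, so the
formula follows.
\end{proof}

\begin{remark}
Wintenberger \cite{win} showed that every element of $\Nott$ of infinite order
arises from a $\Z_p$-extension of a local field through the field of norms.
Proposition~\ref{massform} can be viewed as a quantitative counterpart of this
theorem at finite level. Its proof does not use the field of norms.
\end{remark}

\section{Counting conjugacy classes} \label{count}

We now combine the results of the last two sections. It is convenient to set
\[m_e(u,H)=(q-1)q^{-e-\ub}\,w_e(u,H).\]
The case $H=0$ describes the ramification numbers of a random element of
$\Nott$.

\begin{theorem} \label{dist}
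Let $r\ge0$ and let $u_0<\dots<u_r$ be positive integers. Set
$u=\{u_0,\dots,u_{r-1}\}$ and $e=u_r-\ub$. Then the set of $\sigma\in\Nott$
such that $u_j(\sigma)=u_j$ for $0\le j\le r$ has measure $m_e(u,0)$. This is
0 if $u$ is not $e$-admissible. Otherwise it is equal to
\[(q-1)\,q^{\tau(u_0)+\dots+\tau(u_{r-1})-u_r}
\left(1-\frac1q\right)^{|u\cap T|}\kappa,\]
where $\kappa=(q-2)/(q-1)$ if $e'$ and $e^*$ both lie in $u$, and $\kappa=1$
otherwise.
\end{theorem}

\begin{proof}
For $r=0$ the measure is $(q-1)q^{-u_0}$, as claimed. For $r\ge1$ apply
Proposition~\ref{massform} to the characteristic function of the set of pairs
$(E,\theta)$ with the given $e$ and $u$, and then use
Proposition~\ref{average} with $H=0$. The explicit form of $m_e(u,0)$ follows
from (\ref{lam}), (\ref{lamstar}), and (\ref{weight}).
\end{proof}

Let $G\not=0$ be a finite filtered module and let $B$ be its largest jump. For
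a finite set $u=\{u_0<u_1<\cdots\}\subset\N$ let
\[\psi_u(x)=x+(p-1)\sum_jp^j\max\{x-u_j,0\}\]
be the Hasse-Herbrand function of a cyclic extension with upper breaks $u$.
Say that $u$ is compatible with $G$ if every jump of $G$ lies in $\psi_u(\N)$.
In this case let $G_u$ be the group $G$ with the filtration
$G_u^x=G^{\psi_u(x)}$. The largest jump of $G_u$ is $Y_u=\psi_u^{-1}(B)$.

\begin{prop} \label{fixed}
Choose $r$ such that $p^{r-1}>B$. Let $S\in\Ser$ satisfy
$\sigma_S^{p^r}\not=1$, and set
$u=\{u_0(\sigma_S),\dots,u_{r-1}(\sigma_S)\}$. If $u$ is not compatible with
$G$ then $\sigma_S$ has no fixed points in $\X(G)$. Otherwise the number of
fixed points is $|G|$ times the number of strict maps $\ker\theta_S\ra G_u$.
\end{prop}

\begin{proof}
Let $(L,\gamma)$ be the $r$-pair determined by $S$, let
$\pi\in Z_S(L,\gamma)$, and set $E=E_S$ and $V=\ker\theta_S$. Since
$v_L(p)\ge p^r\ge B+2$, there is an isomorphism
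$k[[t]]/(t^{B+2})\cong\OO_L/(\pi^{B+2})$ which carries $t$ to $\pi$ and
$\sigma_S$ to $\gamma$. It induces an isomorphism
\[K^{\times}/U_K^{B+1}\cong L^{\times}/U_L^{B+1}\]
which respects the unit filtrations and again carries $\sigma_S$ to $\gamma$.
So we need to count the $\gamma$-invariant homomorphisms $L^{\times}\ra G$
which map $U_L^z$ onto $G^z$ for all $z\in\N$. By Hilbert's Theorem~90 the
invariant homomorphisms are those which factor through the norm $N=N_{L/E}$.

We claim that for $x,z\in\N$ we have
\begin{equation} \label{norms}
N(U_L^z)=V^x\qquad\text{if }\psi_u(x-1)<z\le\psi_u(x).
\end{equation}
By \cite[V\,\S6, Prop.\,8]{cl} we have $N(U_L^z)\subset U_E^x$, and hence
$N(U_L^z)\subset V^x$. By \cite[V\,\S6, Prop.\,9]{cl} the map
$\gr^{\psi_u(y)}U_L\ra\gr^yU_E$ induced by $N$ has a kernel of order
$|\gr^y\Gamma_u|$. Since $k$ is finite its cokernel has the same order.
Therefore the closed subgroup $N(U_L^{\psi_u(x)})$ of $U_E^x$ has index at
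most $|\Gamma_u^x|=|U_E^x:V^x|$. This proves (\ref{norms}).

The group $N(L^{\times})$ is the direct product of $N(\pi)^{\Z}$, a group of
order $q-1$, and $V$. Thus an invariant homomorphism is given by an arbitrary
value at $N(\pi)$ together with a map $\chi:V\ra G$. By (\ref{norms}) the
condition on $\chi$ is that $\chi(V^x)=G^z$ whenever
$\psi_u(x-1)<z\le\psi_u(x)$. This holds if and only if $u$ is compatible with
$G$ and $\chi:V\ra G_u$ is strict.
\end{proof}

\begin{theorem} \label{main}
Let $G\not=0$ be a finite abelian $p$-group with a filtration whose largest
jump is $B$. Then the number of conjugacy classes of embeddings $G\ra\Nott$
with this upper ramification filtration is
\[c(G)=(q-1)\,|G|\sum_u\;\sum_{e>Y_u-\ub}q^{-e-\ub}\,w_e(u,G_u).\]
Here $w_e$ is given by (\ref{weight}), and $u$ ranges over the subsets of
$\{1,\dots,B\}$, including the empty set, which are compatible with $G$ and
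satisfy $\ub\le Y_u$. The weight $w_e(u,G_u)$ is independent of $e$ when
$e^*>Y_u$, so each inner sum consists of finitely many terms and one geometric
series.
\end{theorem}

\begin{proof}
Choose $r$ such that $p^{r-1}>B$. By Proposition~\ref{lubin}(a) and Burnside's
lemma, $c(G)$ is the average over $S\in\Ser$ of the number of fixed points of
$\sigma_S$ in $\X(G)$. Let $v\subset\N$ be a set with $r$ elements which is
compatible with $G$. Then $\psi_v(\vb)\ge p^{r-1}>B$, so $G_v^{\vb}=0$. Hence
by Propositions~\ref{fixed}, \ref{massform}, and \ref{average} we get
\begin{equation} \label{infinite}
c(G)=|G|\sum_v\sum_{e\ge1}m_e(v,G_v),
\end{equation}
where $v$ ranges over all such sets.

We group the terms of (\ref{infinite}) according to $u=v\cap[1,Y_v]$. The
functions $\psi_u$ and $\psi_v$ agree on $[0,Y_v+1]$. Hence $u$ is one of the
sets in the statement of the theorem, and $Y_u=Y_v$, $G_u=G_v$. Conversely,
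let $u$ be one of these sets and write $Y=Y_u$, $H=G_u$. Then $|u|<r$, since
$\psi_u(\ub)\le B$. Every $v$ such that $v\cap[1,Y]=u$ is compatible with $G$
and has $Y_v=Y$. So it suffices to prove that
\begin{equation} \label{tails}
\sum_{e\ge1}\;\sum_{\substack{|v|=r\\v\cap[1,Y]=u}}m_e(v,H)
=\sum_{e>Y-\ub}m_e(u,H).
\end{equation}
We will prove this for every finite filtered module $H$ with $H^{Y+1}=0$. For
$H=0$ it follows from Theorem~\ref{dist}: both sides give the measure of the
set of $\sigma$ whose upper ramification numbers in $[1,Y]$ are precisely the
elements of $u$.

Consider first a value of $e$ such that $e^*\le Y$. Suppose $v$ is
$e$-admissible and $v\cap[1,Y]=u$. Each element $x$ of $v\smallsetminus u$
exceeds $e^*$. So by (\ref{adm}) it has a predecessor $x'$ in $v$, and
$x=\rho(x')=x'+e$. Hence $u$ is nonempty and $e$-admissible, $\ub+e>Y$, and
\[v=u\cup\{\ub+e,\ub+2e,\dots,\ub+(r-|u|)e\}.\]
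Conversely, if $u$ is $e$-admissible and $\ub+e>Y$ then $\ub>e'$, so this set
$v$ is $e$-admissible. For $x>Y$ we have $\tau(x)=e$, $H^x=0$, and
$\lambda(x)=1$. Therefore $m_e(v,H)=m_e(u,H)$. So for every $H$, the terms
with $e^*\le Y$ make the same contribution to both sides of (\ref{tails}).
Since (\ref{tails}) holds for $H=0$, the terms with $e^*>Y$ also make equal
contributions when $H=0$.

Now suppose $e^*>Y$. An integer $x\le Y$ lies in $T$ if and only if
$p\nmid x$. In addition, $\rho(x)=px$ if $px\le Y$, and $\rho(x)>Y$ if
$px>Y$. It follows that $w_e(u,H)$ does not depend on $e$. For $x>Y$ the
factor $\lambda(x)$ does not involve $H$. For $x\le Y$ we can split off the
part of $\lambda(x)$ which involves $H$ by using
$Q(d+g,z)=Q(d,z)Q(g,p^{-d}z)$. Hence there is a constant $C$, depending on $u$
and $H$ but not on $e$ or $v$, such that
\[m_e(v,H)=C\,m_e(v,0),\qquad m_e(u,H)=C\,m_e(u,0).\]
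Therefore the terms with $e^*>Y$ make equal contributions to the two sides of
(\ref{tails}) for every $H$.
\end{proof}

\begin{cor} \label{poly}
Fix $p$ and the filtered group $G$. Then there is a polynomial with integer
coefficients whose value at $q=p^f$ is $c(G)$ for every $f\ge1$.
\end{cor}

\begin{proof}
The index set in Theorem~\ref{main} does not depend on $q$, and
$|H^x|^f=q^{\log_p|H^x|}$. The geometric series satisfy
$(q-1)\sum_{e>Y}q^{-e}=q^{-Y}$. In each of the finitely many remaining terms
the factor $q-1$ clears the denominator of $\lambda(e^*)$. Let $H=G_u$. In a
nonzero term the intervals $[u_j,\rho(u_j))$ are disjoint, so
$|G|/\prod_{x\in u}|H^x:H^{\rho(x)}|$ is the product of $|\gr^xH|$ over all
$x$ outside these intervals. If the second case of (\ref{lam}) gives the
factor $1-1/p$, then $x$ lies outside the intervals and $\gr^xH\not=0$. Hence
$c(G)$ is given by an element of $\Z[q,q^{-1}]$. The part of negative degree
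takes integer values at all powers of $p$ and tends to 0, so it vanishes.
\end{proof}

When $G$ is cyclic, so is $G_u$, and the theorem takes the following form.

\begin{cor} \label{cyclic}
The number of conjugacy classes of elements of $\Nott$ of order $p^n$ and type
$\langle b_0,\dots,b_{n-1}\rangle$ is
\[c\langle b_0,\dots,b_{n-1}\rangle=(q-1)\sum_{(u,y,e)}p^{\nu}\,
q^{\sum_{x\in u}\tau(x)+\sum_{x\in y}\tau(x)-e-\ub}
\prod_{x\in u\cup y}\lambda(x).\]
The sum is over all $e\in\N$, all $e$-admissible sets $u$, and all sets
$y=\{y_0<\dots<y_{n-1}\}\subset\N$ such that
\[\psi_u(y_j)=b_j,\qquad\rho(y_j)\le y_{j+1},\qquad\ub\le y_{n-1}<\ub+e.\]
The exponent $\nu$ is the number of elements of $y$ which lie in none of the
intervals $[u_j,\rho(u_j))$. The factors $\lambda(x)$ are given by
(\ref{lam}) and (\ref{lamstar}), with
\[\delta(x)=[x\in u\smallsetminus\rho(u)]+[x\in y\smallsetminus\rho(y)],\qquad
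a=p^{[e^*\in u\cap\rho(u)]+[e^*\in y\cap\rho(y)]}.\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $G=\Gamma_b$. We have $G_u=\Gamma_y$, so
$\prod_{x\in T}|G_u^x|^f=\prod_{x\in y}q^{\tau(x)}$ and
$|G|/\prod_{x\in u}|G_u^x:G_u^{\rho(x)}|=p^{\nu}$.
\end{proof}

If the two largest breaks are incongruent modulo $p$ then all the orbits have
the same size, and the sum reduces to a single product. This is most easily
seen directly. The second step of the proof extends a reduction used in
\cite[\S4]{hk}. Set $\tau_{\infty}(x)=x-\lfloor x/p\rfloor$.

\begin{prop} \label{closed}
Let $\langle b_0,\dots,b_{n-1}\rangle$ be a type which occurs in $\Nott$, with
$n\ge2$. Set $l=b_{n-2}$ and $m=b_{n-1}$, and let $\epsilon$ be the number of
$j$ such that $p\nmid b_j$. If $l\not\equiv m\pmod p$ then
\[c\langle b_0,\dots,b_{n-1}\rangle=p^{n-1}\left(1-\frac1q\right)^{\epsilon}
q^{\tau_{\infty}(b_0)+\dots+\tau_{\infty}(b_{n-1})-\tau_{\infty}(m-l-1)-l}.\]
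\end{prop}

\begin{proof}
Let $G=\Gamma_b$. For $e>m$ we have $U_K/U_K^{m+1}\cong M/M^{m+1}$, so
Lemma~\ref{strict} gives
$|\X(G)|=p^n(1-1/q)^{\epsilon}q^{\sum_j\tau_{\infty}(b_j)}$. It therefore
suffices to show that the orbit of each $\chi\in\X(G)$ has
$pq^{l+\tau_{\infty}(m-l-1)}$ elements. If
$\sigma(t)\equiv t+\beta t^{i+1}\pmod{t^{i+2}}$ then $\sigma$ acts trivially
on $U_K^z/U_K^{z+i}$ for $z\ge1$, and for $\alpha\in k$ we have
\begin{equation} \label{move}
\frac{\sigma(1+\alpha t^z)}{1+\alpha t^z}\equiv1+z\alpha\beta t^{z+i}
\pmod{t^{z+i+1}}.
\end{equation}
Suppose $\sigma$ fixes $\chi$ and $i_0(\sigma)=i$. By (\ref{move}), every jump
of $G$ which is greater than $i$ is congruent to $i$ modulo $p$. Since
$l\not\equiv m\pmod p$ we get $i>l$. Thus the stabilizer of $\chi$ lies in the
subgroup $\Nott'=\{\sigma:i_0(\sigma)>l\}$, which has index $q^l$.

Let $\Delta$ be the group of homomorphisms $K^{\times}/U_K^{m-l}\ra p^{n-1}G$.
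Then $|\Delta|=pq^{\tau_{\infty}(m-l-1)}$, and the $\Nott'$-orbit of $\chi$ is
contained in $\chi+\Delta$. It remains to prove that it is all of
$\chi+\Delta$. Let $\chi'\in\chi+\Delta$ with $\chi'\not=\chi$. Let $z<m-l$ be
maximal such that $\chi'\not=\chi$ on $U_K^z$, where we put
$U_K^0=K^{\times}$. Since $p(\chi'-\chi)=0$, either $z=0$ or $p\nmid z$. Define
$\sigma\in\Nott'$ by $\sigma(t)=t+\beta t^{m-z+1}$. The additive map
$\alpha\mapsto\chi(1+\alpha t^m)$ from $k$ to $p^{n-1}G$ is nonzero. Hence by
(\ref{move}), or by evaluating at $t$ if $z=0$, we can choose $\beta$ so that
$\chi\circ\sigma=\chi'$ on $U_K^z$. After finitely many such steps we reach
$\chi'$.
\end{proof}

\begin{remark}
Let $s$ be the number of integers in $[m-l,m-1]$ which are prime to $p$. For
$n=2$ and $l\not\equiv m\pmod p$ we get
\[c\langle l,m\rangle=p\,(q-1)^{\epsilon}q^{s-\lfloor l/p\rfloor-1}.\]
When $l=1$ this agrees with Lubin's values. The bound of Hui and Kishore
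\cite[Th.\,1.3]{hk} for $q=p$ is $p^s(p-1)^{\epsilon}$. So for
$l\not\equiv m\pmod p$ their bound is too large by a factor of exactly
$p^{\lfloor l/p\rfloor}$.
\end{remark}

\section{Some examples} \label{examples}

In the following examples we take $p=2$, so that $e'=e$ and $e^*=2e$. None of
them is covered by Proposition~\ref{closed}.

\begin{example}
Consider elements of order 4 and type $\langle3,7\rangle$. The nonzero terms
in Corollary~\ref{cyclic} are listed below. The factor $q-1$ is included, and
the geometric series have been summed.
\[\begin{array}{|c|c|c|c|}
\hline
u&y&e&\text{contribution} \\
\hline
\emptyset&\{3,7\}&\ge8&4(q-1)^2/q^3 \\
\{7\}&\{3,7\}&\ge4&2(q-1)^2(q-2)/q^3 \\
\{5\}&\{3,6\}&\ge4&2(q-1)^2/q^2 \\
\{5\}&\{3,6\}&3&2(q-1)^2(q-2)/q^2 \\
\{3,5\}&\{3,5\}&2&(q-1)^2(q-2)/q \\
\{1\}&\{2,4\}&\ge4&2(q-1)/q \\
\{1,4\}&\{2,4\}&2&(q-1)(q-2)/q \\
\{1,2,3\}&\{2,3\}&1&(q-1)(q-2) \\
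\hline
\end{array}\]
The first five rows add up to $(q-1)^2$, and so do the last three. Hence
$c\langle3,7\rangle=2(q-1)^2$. A longer computation of the same kind gives
$c\langle5,15\rangle=(q-1)^2$. Thus over $\F_2$ all elements of type
$\langle5,15\rangle$ are conjugate, whereas the bound in \cite{hk} is 4.
\end{example}

\begin{example}
The smallest type of an element of order $2^n$ is
$\langle1,2,\dots,2^{n-1}\rangle$. For $n=3$ the nonzero terms are
\[\begin{array}{|c|c|c|c|}
\hline
u&y&e&\text{contribution} \\
\hline
\emptyset&\{1,2,4\}&\ge5&8(q-1)/q \\
\{4\}&\{1,2,4\}&2&4(q-1)(q-2)/q \\
\{2,3\}&\{1,2,3\}&1&2(q-1)(q-2) \\
\hline
\end{array}\]
Hence $c\langle1,2,4\rangle=2q(q-1)$. For $q=2$ this recovers the count of four
classes in \cite{bct}. For $n=4$ we get
\[\begin{array}{|c|c|c|c|}
\hline
u&y&e&\text{contribution} \\
\hline
\emptyset&\{1,2,4,8\}&\ge9&16(q-1)/q \\
\{8\}&\{1,2,4,8\}&4&8(q-1)(q-2)/q \\
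\{6\}&\{1,2,4,7\}&3&8(q-1)^2 \\
\{4,6\}&\{1,2,4,6\}&2&4q(q-1)(q-2) \\
\{2,3,4\}&\{1,2,3,4\}&1&2q(q-1)(q-2) \\
\hline
\end{array}\]
Therefore $c\langle1,2,4,8\rangle=2q(q-1)(3q-2)$. In particular, the
Nottingham group over $\F_2$ has 16 conjugacy classes of elements of order 16
with the smallest possible breaks.
\end{example}

\begin{example}
Let $G=(\Z/2\Z)^2$, with a filtration whose jumps are 1 and 3. The sets
$u=\emptyset$, $\{3\}$, $\{1\}$, $\{1,2\}$ in Theorem~\ref{main} give
\[c(G)=\frac{4(q-1)^2}{q^2}+\frac{2(q-1)^2(q-2)}{q^2}
+\frac{(q-1)(q-2)}{q}+\frac{(q-1)(q-2)^2}{q},\]
so $c(G)=(q-1)^2$. The three involutions in the image of such an embedding
have $i_0=1,1,5$. A subgroup with these ramification numbers was constructed
over $\F_2$ in \cite{bct}. Since $c(G)=1$ for $q=2$, it is unique up to
conjugacy.
\end{example}

\end{document}
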